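\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_H}

\title{The exact order of averaging for stochastic reaction-diffusion
equations without strict dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a slow reaction-diffusion equation coupled to a fast one, which is
driven by space-time white noise. The reaction terms are Lipschitz in the slow
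variable, but only measurable and of polynomial growth in the fast one. Strict
dissipativity is replaced by a one-sided bound at infinity. We prove that the
slow motion stays within $O(\sqrt\e)$ of the averaged motion, uniformly in
space and time, and that this order is exact unless the two motions coincide.
Further regularity in the slow variable alone gives a central limit theorem and
weak order one. For Lipschitz coefficients, the bound $O(\sqrt\e)$ is proved in
every space dimension, with noise needed only on finitely many modes.
\end{abstract}

\section{Introduction}

Let a slow variable $I\in\R^n$ be driven by a fast diffusion $\varphi$ on a
torus,
\[
\dot I^\e_t=\beta_1(I^\e_t,\varphi^\e_t),\qquad
\dot\varphi^\e_t=\frac1\e\,\beta_2(I^\e_t,\varphi^\e_t)+\frac1{\sqrt\e}\,\dot w_t .
\]
When $I$ is frozen, the fast motion has a generator $\mathcal L^I$, a
transition semigroup $P^I_t$ and a unique invariant measure. Let
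$\bar\beta_1(I)$ be the mean of $\beta_1(I,\cdot)$ under this measure. To
compare $I^\e$ with the solution of $\dot I=\bar\beta_1(I)$, one has to estimate
the time integral of $\beta_1-\bar\beta_1$ along the trajectory. The usual
device is to solve the auxiliary equation
$\mathcal L^I\Phi=\bar\beta_1-\beta_1$ and to apply It\^o's formula to $\Phi$
(see \cite{PSV}). This requires derivatives of $\Phi$, and in infinite
dimensions such derivatives are hard to obtain.

They can be avoided. Observe the system only at the times $t_k=k\e$, and use
instead the equation
\begin{equation}\label{discrete}
\Theta-P^I_1\Theta=\beta_1-\bar\beta_1 .
\end{equation}
Between $t_k$ and $t_{k+1}$ the slow variable moves by $O(\e)$. If $\beta_2$ is
Lipschitz in $I$, Girsanov's theorem shows that on this interval the law of the
fast motion is within $O(\e)$, in total variation, of the frozen law. If
$\Theta$ is bounded and Lipschitz in $I$, the sum of $\beta_1-\bar\beta_1$ over
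$n\le T/\e$ consecutive times $t_k$ is therefore a martingale with bounded
increments, up to an error $O(1)$. The time integral is then of order
$\e\sqrt n=O(\sqrt\e)$. This argument uses neither regularity in $\varphi$ nor
contraction of the fast trajectories.

Equations like \eqref{discrete} go back to Gordin \cite{Go} and, with a slowly
varying parameter, are a standard tool in stochastic approximation \cite{BMP}.
Averaging for finite-dimensional diffusions originates with Khasminskii
\cite{Kh}; for irregular coefficients see Veretennikov \cite{Ve} and R\"ockner,
Sun and Xie \cite{RSX}.

\medskip

The present paper concerns the system studied by Cerrai and Freidlin \cite{CF},
\begin{equation}\label{system}
\left\{
\begin{array}{l}
\displaystyle \frac{\partial u^\e}{\partial t}=\mathcal A u^\e+f(\xi,u^\e,v^\e),
\qquad t>0,\ \ \xi\in(0,L),\\[3mm]
\displaystyle \frac{\partial v^\e}{\partial t}=\frac1\e\,
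\big[\mathcal B v^\e+g(\xi,u^\e,v^\e)\big]
+\frac1{\sqrt\e}\,\frac{\partial w}{\partial t},\\[3mm]
u^\e(0)=x,\quad v^\e(0)=y,\qquad
\mathcal N_1u^\e=\mathcal N_2v^\e=0\ \text{ at }\xi=0,L.
\end{array}\right.
\end{equation}
Here $\mathcal A$ and $\mathcal B$ are elliptic operators, with realizations
$A$ and $B$ in $H=L^2(0,L)$, and $\partial w/\partial t$ is a space-time white
noise. We write $f=f(\xi,a,b)$ and $g=g(\xi,a,b)$, and denote by $F$ and $G$ the
corresponding composition operators. If $\mu^x$ is the invariant measure of the
fast equation with the slow component frozen at $x$, the averaged equation is
\begin{equation}\label{averaged}
\bar u'=A\bar u+\bar F(\bar u),\quad \bar u(0)=x,\qquad\text{where }\
\bar F(x):=\int F(x,y)\,\mu^x(dy).
\end{equation}
The main theorem of \cite{CF} says that $u^\e\to\bar u$ in probability in
$C([0,T];H)$. It assumes that $x,y\in W^{\alpha,2}(0,L)$ for some $\alpha>0$,
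that $f$ and $g$ have bounded derivatives (up to third order in $b$ for $g$),
and that the fast equation is strictly dissipative:
\begin{equation}\label{strict}
\sup|\partial g/\partial b|<\la,
\end{equation}
where $\la$ is the first eigenvalue of $-B$.

Multiplicative noise, polynomial growth and rough slow coefficients were later
treated, without rates, in \cite{C09,C11,CZ}, and normal deviations in
\cite{Cnd,WR}. For bounded, twice differentiable coefficients, Br\'ehier
\cite{Br} obtained every strong order below $1/2$ under \eqref{strict}, and
every weak order below $1$ without it. In the strictly dissipative case, de Feo
\cite{dF} reached the strong order $1/2$ with white noise. Ge, Sun and Xie
\cite{GSX} reached the strong order $1/2$, with the supremum in time inside the
expectation, and the weak order $1$, assuming strict dissipativity and bounds
on third derivatives. The work closest to ours is that of R\"ockner, Xie and
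Yang \cite{RXY}. They prove the order $1/2$ and a central limit theorem without
\eqref{strict}, for coefficients which are H\"older continuous in the fast
variable. They require a bounded fast drift, two derivatives in the slow
variable and trace-class noise. Several of these papers allow a noise in the
slow equation, which we do not consider.

\medskip

We assume that $f$ and $g$ are Lipschitz in $a$, and merely measurable in $b$,
with growth of some degree $m\ge1$. In place of \eqref{strict} we ask only that
\[
\sgn(b)\,g(\xi,a,b)\le\kappa|b|+\ell(\xi)+\Lambda|a|,
\qquad\text{with }\kappa<\la,\ \ell\in H .
\]
Thus $g$ may be an Allen--Cahn term $\vartheta b-b^3-a$ with $\vartheta$
arbitrarily large, or a discontinuous term such as $\sgn(b)-a$. The bound
$\kappa<\la$ cannot be relaxed to $\kappa\le\la$ (Remark \ref{sharp}). Set
$E=H$ if $m=1$, and $E=L^\infty(0,L)$ if $m>1$. Our main result is the
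following.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3} (see Section \ref{sec2}). Let
$x\in H$ and $y\in E$, and suppose that the solution $\bar u$ of
\eqref{averaged} exists on $[0,T]$. Put
\[
\Delta_\e:=\sup_{t\in[0,T]}|u^\e(t)-\bar u(t)|_{L^\infty(0,L)},
\]
with $\Delta_\e=\infty$ if $u^\e$ explodes in $[0,T]$.
\begin{enumerate}
\item For every $p\ge1$ there is $c$ such that
$\E\,(\Delta_\e\wedge1)^p\le c\,\e^{p/2}$ for all $\e\in(0,1]$.
\item Under the growth condition \eqref{global}, which always holds when $m=1$,
both $u^\e$ and $\bar u$ are global, and $\E\,\Delta_\e^p\le c\,\e^{p/2}$.
\item If $b\mapsto f(\xi,\bar u(t,\xi),b)$ is a.e.\ constant for almost all
$(t,\xi)\in[0,T]\times[0,L]$, then $\Delta_\e=0$ a.s. In every other case
\[
\liminf_{\e\to0}\ \e^{-1/2}\,\E\,(\Delta_\e\wedge1)>0 .
\]
\end{enumerate}
\end{Theorem}

The hypotheses of \cite{CF} are a special case, with $m=1$. In Section
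\ref{sec6} we also prove that $(u^\e-\bar u)/\sqrt\e$ has a Gaussian limit when
$f$ and $g$ are differentiable in $a$. If these derivatives are Lipschitz in
$a$ and $x\in W^{\alpha,2}(0,L)$, the weak error is $O(\e)$. Neither result
needs any regularity in $b$.

The case of space dimension $d>1$ is discussed in \cite{CF} for $d\le3$, under
\eqref{strict} and with non-degenerate noise. In Section \ref{sec7} we obtain
the order $1/2$ for every $d$, without \eqref{strict}, and with noise required
only on finitely many modes. There we do need Lipschitz continuity in both
variables, and we prove only the upper bound.

\section{Assumptions and notations}\label{sec2}

We denote by $|\cdot|_\infty$ the norm of $L^\infty(0,L)$ and by
$\|\cdot\|_{L^p}$ the norm of a random variable in $L^p(\Omega)$. For a measure
$\nu$ we write $\nu\varphi=\int\varphi\,d\nu$. Throughout, $\e\in(0,1]$. The
positive constants $c$ and $\delta$ may change from line to line, and never
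depend on $\e$.

As in \cite{CF}, $\mathcal A$ and $\mathcal B$ are uniformly elliptic second
order operators with continuous coefficients, and $\mathcal N_1,\mathcal N_2$
are Dirichlet or Robin boundary operators. The semigroups $e^{tA}$ and $e^{tB}$
are analytic, compact and positivity preserving. Since
$D(A)\subset W^{2,2}(0,L)$, for $j=0,1$ and $t\in(0,T]$ we have
\begin{equation}\label{Aest}
\|A^je^{tA}\|_{\mathcal L(H)}\le c\,t^{-j},\qquad
\|A^je^{tA}\|_{\mathcal L(H,C[0,L])}\le c\,t^{-j-1/4}.
\end{equation}
We also use de Simon's theorem \cite{dS}. For an analytic semigroup on a
Hilbert space and $1<p<\infty$, the map
$\phi\mapsto\int_0^\cdot e^{(\cdot-s)A}\phi(s)\,ds$ is bounded from
$L^p(0,T;H)$ to $W^{1,p}(0,T;H)\cap L^p(0,T;D(A))$.

\begin{Hypothesis}\label{H1}
There is an orthonormal basis $\{e_k\}$ of $H$ such that $Be_k=-\alpha_ke_k$
and $\la:=\inf_k\alpha_k>0$.
\end{Hypothesis}

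Positivity and contractivity of $e^{tB}$ give $\ip{By}{y^+}\le0$ for
$y\in D(B)$. The following facts are standard (see \cite{Cbook,DZ}). First,
\begin{equation}\label{Best}
\|e^{tB}\|_{\mathcal L(L^\infty)}\le c\,e^{-\la t},\qquad
\|e^{tB}\|_{\mathcal L(H,L^\infty)}\le c\,(t\wedge1)^{-1/4}e^{-\la t}.
\end{equation}
Second, $w^B(t)=\int_0^te^{(t-s)B}dw(s)$ is continuous in $(t,\xi)$, and
\begin{equation}\label{wB}
\sup_{s\ge0}\ \E\sup_{t\in[s,s+1]}|w^B(t)|_\infty^p<\infty,\qquad p\ge1 .
\end{equation}
Its limit law $\gamma:=\mathcal N(0,(-B)^{-1}/2)$ is carried by $C[0,L]$.

\begin{Hypothesis}\label{H2}
The functions $f,g:[0,L]\times\R^2\to\R$ are Borel. There are $m\ge1$,
$\Lambda>0$ and a non-negative $\ell\in H$ such that, for $\phi=f$ and
$\phi=g$,
\begin{gather*}
|\phi(\xi,0,b)|\le\ell(\xi)+\Lambda|b|^m,\\
|\phi(\xi,a,b)-\phi(\xi,a',b)|\le\Lambda\,(1+|b|^{m-1})\,|a-a'|.
\end{gather*}
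\end{Hypothesis}

\begin{Hypothesis}\label{H3}
There is $\kappa\in[0,\la)$ such that
\[
\sgn(b)\,g(\xi,a,b)\le\kappa|b|+\ell(\xi)+\Lambda|a| .
\]
\end{Hypothesis}

These conditions do not exclude explosion when $m>1$. We shall see that it is
excluded if, for some $\Lambda$,
\begin{equation}\label{global}
|f(\xi,a,b)|\le\ell(\xi)+\Lambda(|a|+|b|),\qquad
|g(\xi,a,b)|\le\ell(\xi)+\Lambda(|a|+|b|^m).
\end{equation}

The space $E$ is given the Borel $\sigma$-field inherited from $H$. For
$\varphi$ defined on $E$, with values in a separable Hilbert space, we set
\[
V(y):=1+|y|_E,\qquad \|\varphi\|_q:=\sup_{y\in E}\,V(y)^{-q}|\varphi(y)| .
\]

Solutions are mild solutions, weak in the probabilistic sense. Their
trajectories are continuous in $H$, with $v^\e$ locally bounded in $E$, up to
the explosion time of $|u^\e|_H$. Since $\bar u$ is deterministic, only their
law matters.

It is convenient to cut off the slow variable. Fix $N>0$ and let $\pi$ be the
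projection of $H$ onto the closed ball of radius $N$. \emph{Unless we speak of
the original system, $F(x,y)$ and $G(x,y)$ stand from now on for $F(\pi(x),y)$
and $G(\pi(x),y)$}, and constants may depend on $N$. By Hypothesis \ref{H2},
for all $x,x'\in H$,
\begin{equation}\label{FG}
\|F(x,\cdot)\|_m\le c,\qquad \|F(x,\cdot)-F(x',\cdot)\|_m\le c\,|x-x'|_H,
\end{equation}
and the same holds for $G$.

Finally, we need two inequalities for the relative entropy $\Ent$. The first is
\begin{equation}\label{pinsker}
|\nu\varphi-\nu'\varphi|^2\le
2\,\big(\nu|\varphi|^2+\nu'|\varphi|^2\big)\Ent(\nu|\nu').
\end{equation}
To prove it, factor the difference of the densities as
$(\sqrt p+\sqrt{p'})(\sqrt p-\sqrt{p'})$, apply the Cauchy--Schwarz inequality,
and use $\int(\sqrt p-\sqrt{p'})^2\le\Ent(\nu|\nu')$. The second is
\begin{equation}\label{overlap}
\Ent(\nu_0|\nu)\vee\Ent(\nu_0|\nu')\le C\quad\Longrightarrow\quad
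\nu\wedge\nu'\text{ has mass at least }e^{-2C-2}.
\end{equation}
Indeed, let $p,p'$ be the densities with respect to $\nu_0$ of the absolutely
continuous parts of $\nu,\nu'$. As $\nu_0(\log p)^+\le1$, we have
$\nu_0(\log p)^-\le C+1$, and likewise for $p'$. Hence
$\nu_0\log(p\wedge p')\ge-2C-2$, and Jensen's inequality gives
\eqref{overlap}.

\section{Preliminary results on the fast motion}\label{sec3}

Hypotheses \ref{H1}, \ref{H2} and \ref{H3} are in force in Sections
\ref{sec3}--\ref{sec6}.

\subsection{The fast equation with a given slow input}

Consider the equation
\begin{equation}\label{fast}
dv=[Bv+\chi(t)\,G(X(t),v)]\,dt+dw,\qquad v(0)=y\in E,
\end{equation}
where $X$ and $\chi$ are progressively measurable, with values in $H$ and in
$\{0,1\}$. The factor $\chi$ serves only for localization. Define
\[
\Xi(t):=1+|w^B(t)|_\infty+\int_0^t((t-s)\wedge1)^{-\frac14}\,
e^{-(\la-\kappa)(t-s)}\big(1+|w^B(s)|_\infty\big)^m ds .
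\]
By \eqref{wB}, all moments of $\sup_{[s,s+1]}\Xi$ are bounded uniformly in $s$.

\begin{Lemma}\label{apriori}
Every solution of \eqref{fast} satisfies
$V(v(t))\le c\,e^{-(\la-\kappa)t}V(y)+c\,\Xi(t)$. Hence, for $q\ge1$ and
$t\ge0$,
\begin{equation}\label{moments}
\E\sup_{s\in[t,t+1]}V(v(s))^q\le c\,\big(e^{-(\la-\kappa)t}V(y)^q+1\big).
\end{equation}
If \eqref{global} holds then, with $c$ independent of $N$,
\begin{equation}\label{linear}
V(v(t))\le c\,\Big(V(y)+\Xi(t)+\sup_{s\le t}|X(s)|_H\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\rho=v-w^B$. Where $|\rho|>|w^B|$, the functions $\rho$ and $v$ have the
same sign, and we use Hypothesis \ref{H3}. Elsewhere $|v|\le2|w^B|$, and we use
Hypothesis \ref{H2}. This gives, pointwise,
\begin{equation}\label{sign}
\chi\sgn(\rho)\,G(X,v)\le\kappa|\rho|+\theta,\qquad
\theta:=c\,\big[\ell+(1+|w^B|^{m-1})(|\pi(X)|+|w^B|)\big].
\end{equation}
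Under \eqref{global} we may take instead
$\theta=c\,[\ell+|\pi(X)|+|w^B|+|w^B|^m]$.

Let $\psi\ge0$ solve $\psi'=(B+\kappa)\psi+\theta$, $\psi(0)=|y|$. Both $\rho$
and $\psi$ are strong solutions for $t>0$, and $\rho>0$ on $\{\rho>\psi\}$.
Testing the equation for $\rho-\psi$ with $(\rho-\psi)^+$, we get
\[
\frac12\frac d{dt}|(\rho-\psi)^+|_H^2\le\kappa\,|(\rho-\psi)^+|_H^2 .
\]
So $\rho\le\psi$, and in the same way $-\rho\le\psi$. All the estimates now
follow from \eqref{Best} and the variation of constants formula for $\psi$.
\end{proof}

For measurable drifts we construct solutions by a change of measure, as is
customary (compare \cite{GP}).

\begin{Lemma}\label{girsanov}
Let $\chi=1$ and let $X$ be a progressively measurable functional of the path
$v$. Then \eqref{fast} has a solution, which is unique in law. On every
interval $[0,t]$ its law is equivalent to the law $\Pro_0$ of
$e^{\cdot B}y+w^B$. If $\Pro_1,\Pro_2$ are the laws corresponding to two drifts
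$\beta_1,\beta_2$, each of the form $G(X,v)$ or bounded and deterministic, then
\begin{equation}\label{entropy}
\Ent(\Pro_1|\Pro_2)=\frac12\,\E_1\int_0^t|\beta_1-\beta_2|_H^2\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\beta=G(X,v)$ and $\sigma_n=\inf\{s:\int_0^s|\beta|_H^2\ge n\}$. Let
$\mathcal E$ be the stochastic exponential of $\int\ip{\beta}{dw}$ under
$\Pro_0$. Under $\mathcal E(t\wedge\sigma_n)\Pro_0$, the process $v$ solves
\eqref{fast} with $\chi(s)=\mathbf 1_{\{s\le\sigma_n\}}$. By \eqref{FG} and
\eqref{moments}, this measure gives mass at most $c/n$ to $\{\sigma_n\le t\}$.
Hence $\E_0\,\mathcal E(t)=1$, and $\mathcal E(t)\Pro_0$ is the law of a
solution.

Conversely, given any solution, the inverse change of measure up to $\sigma_n$
shows that its law agrees with $\mathcal E(t)\Pro_0$ on $\{\sigma_n>t\}$. Since
$\sigma_n\to\infty$, uniqueness follows. Equivalence and \eqref{entropy} are
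read off from the densities.
\end{proof}

For a.e.\ $\xi$ and all $t>0$, the Gaussian variable $w^B(t,\xi)$ is
non-degenerate, because $\{e_k\}$ is a basis. Consequently
\begin{equation}\label{density}
\text{the law of $v(t,\xi)$ is absolutely continuous, for a.e.\ $(t,\xi)$.}
\end{equation}

When $X\equiv x$ we denote the solution by $v^{x,y}$. By uniqueness in law it
is a Markov process on $E$, with transition semigroup $P^x_t$.

\subsection{The asymptotic behavior of the fast semigroup}

The next lemma is the main step in the proof of Harris' theorem given by Hairer
and Mattingly \cite{HM}. We isolate it because it is needed again in Section
\ref{sec7}. Given a function $W\ge1$ and constants $C_0\ge1$ and
$\eta\in(0,1]$, set $\varsigma=\eta/(2C_0)$ and
\[
[\varphi]_W:=\sup_{y,y'}
\frac{|\varphi(y)-\varphi(y')|}{2+\varsigma W(y)+\varsigma W(y')} .
\]

\begin{Lemma}\label{harris}
Let $\nu,\nu'$ be probability measures and $S\ge0$, with
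$\nu W+\nu'W\le S/4+2C_0$. If $S\le8C_0$, assume also that $\nu\wedge\nu'$ has
mass at least $\eta$. Then
\[
|\nu\varphi-\nu'\varphi|\le(1-\eta/3)\,(2+\varsigma S)\,[\varphi]_W .
\]
\end{Lemma}

\begin{proof}
Use a maximal coupling of $\nu$ and $\nu'$. If $S\le8C_0$, it bounds the left
side by $[\varphi]_W$ times
\[
2(1-\eta)+\varsigma S/4+\eta\le(1-\eta/2)(2+\varsigma S).
\]
If $S>8C_0$, the factor is at most $2+\varsigma S/2$, and $\varsigma S>4\eta$.
Its ratio to $2+\varsigma S$ is then at most $(1+\eta)/(1+2\eta)\le1-\eta/3$.
\end{proof}

\begin{Theorem}\label{ergodic}
For each $x\in H$, the semigroup $P^x_t$ has a unique invariant probability
measure $\mu^x$. Put $\bar P^x_t\varphi=P^x_t\varphi-\mu^x\varphi$. For every
$q\ge1$ there are $c,\delta>0$ such that, for all $x,x'\in H$ and $t\ge0$,
\begin{gather}
\mu^xV^q\le c,\qquad
\|\bar P^x_t\varphi\|_q\le c\,e^{-\delta t}\|\varphi\|_q,\label{mix}\\
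|\mu^x\varphi-\mu^{x'}\varphi|
+e^{\delta t}\,\|\bar P^x_t\varphi-\bar P^{x'}_t\varphi\|_{q+m}
\le c\,\|\varphi\|_q\,|x-x'|_H .\label{mixlip}
\end{gather}
\end{Theorem}

\begin{proof}
By taking scalar products we may assume that $\varphi$ is real. Let $W=V^q$. By
\eqref{moments} there are $C_0$ and $t_0\ge1$, independent of $x$, such that
$P^x_{t_0}W\le W/4+C_0$.

The deterministic drift $\beta_1(t)=-e^{tB}y$ produces the process
$(1-t)e^{tB}y+w^B(t)$. Its law $\nu_0$ at time $1$ does not depend on $y$.
Comparing it with $v^{x,y}$ through \eqref{entropy}, we find
\[
\Ent\big(\nu_0\,|\,P^x_1(y,\cdot)\big)\le c\,V(y)^{2m}.
\]
By \eqref{overlap}, there is $\eta>0$ such that
$P^x_1(y,\cdot)\wedge P^x_1(y',\cdot)$ has mass at least $\eta$ whenever
$S:=W(y)+W(y')\le8C_0$. The same is then true at time $t_0$. Lemma \ref{harris}
gives $[P^x_{t_0}\varphi]_W\le(1-\eta/3)[\varphi]_W$, and by iteration
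\[
|P^x_t\varphi(y)-P^x_t\varphi(y')|\le
c\,e^{-\delta t}\|\varphi\|_q\,(W(y)+W(y')).
\]
Integrating in $y'$ against $P^x_s(y,\cdot)$, we see that $P^x_t(y,\cdot)$ is
Cauchy in the total variation norm weighted by $W$. The limit does not depend
on $y$, is the unique invariant measure, and satisfies \eqref{mix}.

Next let $s\le1$ and $D=P^x_s-P^{x'}_s$. By \eqref{pinsker}, \eqref{entropy},
\eqref{FG} and \eqref{moments},
\begin{equation}\label{D}
\|D\varphi\|_{q+m}\le c\,\|\varphi\|_q\,|x-x'|_H .
\end{equation}
Since $D$ annihilates constants,
\begin{equation}\label{telescope}
P^x_{ns}-P^{x'}_{ns}=\sum_{i<n}P^x_{(n-1-i)s}\,D\,\bar P^{x'}_{is}.
\end{equation}
Take $s\in[1/2,1]$, apply $\mu^x$ and let $n\to\infty$. We obtain
$\mu^x-\mu^{x'}=\sum_{i\ge0}\mu^xD\bar P^{x'}_{is}$, which bounds the first
term in \eqref{mixlip}. Subtracting this identity from \eqref{telescope},
\[
\bar P^x_{ns}-\bar P^{x'}_{ns}
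=\sum_{i<n}\bar P^x_{(n-1-i)s}\,D\,\bar P^{x'}_{is}
-\sum_{i\ge n}\mu^xD\,\bar P^{x'}_{is}.
\]
By \eqref{D} and by \eqref{mix}, used for $q$ and for $q+m$, the right side has
norm at most $c\,(n+1)e^{-\delta ns}|x-x'|_H$. After decreasing $\delta$, this
proves \eqref{mixlip} for $t\ge1$. For $t\le1$ use \eqref{D} directly.
\end{proof}

\subsection{The auxiliary functions}

We call a Borel map $K$ on $H\times E$, with values in a separable Hilbert
space, \emph{admissible} if it satisfies \eqref{FG} with some exponent $q$ in
place of $m$. For such a map put
\[
\bar K(x):=\mu^xK(x,\cdot),\qquad
\Psi_r(x,y):=P^x_rK(x,\cdot)(y)-\bar K(x),\quad r\ge0 .
\]
Then $P^x_s\Psi_r(x,\cdot)=\Psi_{r+s}(x,\cdot)$. By Theorem \ref{ergodic},
$\bar K$ is bounded and Lipschitz, and
\begin{equation}\label{Psi}
\|\Psi_r(x,\cdot)\|_q\le c\,e^{-\delta r},\qquad
\|\Psi_r(x,\cdot)-\Psi_r(x',\cdot)\|_{q+m}\le c\,e^{-\delta r}|x-x'|_H .
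\end{equation}
In particular $\bar F$ is Lipschitz. The cut-off does not affect $\mu^x$ or
$\bar F(x)$ when $|x|_H\le N$. So the original coefficient $\bar F$ is
Lipschitz on balls, and \eqref{averaged} has a unique maximal mild solution.

\subsection{The invariant measure and the averaged coefficient}

The results of this subsection are used only in Section \ref{sec6}. They extend
to our coefficients the Gibbs formula, and the differentiation of $\bar F$ based
on it, found in \cite{CF}. For $|x|_H\le N$ and $y\in C[0,L]$ let
\[
U(x,y):=\int_0^L\!\!\int_0^{y(\xi)}g(\xi,x(\xi),b)\,db\,d\xi .
\]
By Hypothesis \ref{H3},
\begin{equation}\label{dom}
e^{2U(x,y)}\le\exp\big(\kappa|y|_H^2+c\,|y|_H\big).
\end{equation}
Since $\kappa<\la$, the right side is $\gamma$-integrable, even after
multiplication by a power of $|y|_\infty$. Put $Z(x)=\gamma\,e^{2U(x,\cdot)}$.
Jensen's inequality gives $Z(x)\ge1/c$.

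\begin{Lemma}\label{gibbs}
We have $\mu^x=Z(x)^{-1}e^{2U(x,\cdot)}\gamma$, and $P^x_t$ is symmetric in
$L^2(\mu^x)$.
\end{Lemma}

\begin{proof}
This is classical when $g$ is bounded and smooth in $b$, with bounded
derivatives \cite[Section 8.6]{DZ2}. In general, truncate $g$ at the levels
$\pm n$ and mollify it in $b$ on the scale $1/n$. The resulting functions $g_n$
satisfy Hypotheses \ref{H2} and \ref{H3} with the same $m$ and $\kappa$,
uniformly in $n$. Moreover $g_n(\xi,x(\xi),b)\to g(\xi,x(\xi),b)$ for a.e.\
$(\xi,b)$.

By \eqref{dom} and dominated convergence, the corresponding Gibbs measures
$\mu_n$ converge in total variation to $Z(x)^{-1}e^{2U(x,\cdot)}\gamma$. By
\eqref{density} and \eqref{moments},
\[
\E\int_0^t|(G-G_n)(x,v^{x,y}(s))|_H^2\,ds\to0 .
\]
Hence, by \eqref{entropy} and \eqref{pinsker}, the corresponding semigroups
satisfy $P^n_t\varphi\to P^x_t\varphi$ pointwise for bounded $\varphi$. We may
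thus pass to the limit in
$\mu_n(\psi P^n_t\varphi)=\mu_n(\varphi P^n_t\psi)$. The limit measure is
symmetrizing, hence invariant, and so it is $\mu^x$.
\end{proof}

\begin{Lemma}\label{diff}
If $f$ and $g$ are differentiable in $a$, then $\bar F$ is G\^ateaux
differentiable in $\{|x|_H<N\}$, with bounded derivative. Suppose moreover
that, for $\phi=f$ and $\phi=g$,
\begin{equation}\label{C11}
|\partial_a\phi(\xi,a,b)-\partial_a\phi(\xi,a',b)|\le\Lambda(1+|b|^m)|a-a'| .
\end{equation}
Then $|\bar F(x+h)-\bar F(x)-D\bar F(x)h|_H\le c\,|h|_\infty^2$ whenever $x$
and $x+h$ lie in this ball.
\end{Lemma}

\begin{proof}
By Lemma \ref{gibbs},
$\bar F(x)=Z(x)^{-1}\int F(x,y)\,e^{2U(x,y)}\gamma(dy)$. Fix $y\in C[0,L]$. The
maps $F(\cdot,y)$ and $U(\cdot,y)$ are bounded and Lipschitz on the ball, with
constants polynomial in $|y|_\infty$. They are G\^ateaux differentiable, by
dominated convergence. Under \eqref{C11}, their first order Taylor remainders
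are at most $|h|_\infty^2$ times a polynomial in $|y|_\infty$. By \eqref{dom},
these properties pass to the integral and to $Z$. Since $Z\ge1/c$, they pass to
the quotient.
\end{proof}

\section{A priori bounds for the coupled system}\label{sec4}

Fix $x\in H$, $y\in E$ and $T>0$, on which constants may now depend. We write
$z^\e=(u^\e,v^\e)$.

\begin{Lemma}\label{wellposed}
The cut-off system has a global solution, which is unique in law and Markov.
For every $p\ge1$,
\begin{equation}\label{vmom}
\sup_{t\ge0}\ \E\sup_{s\in[t,t+\e]}V(v^\e(s))^p\le c .
\end{equation}
The original system has a solution up to explosion, which is unique in law. If
\eqref{global} holds, this solution and $\bar u$ are global, and
\begin{equation}\label{globalmom}
\E\sup_{t\le T}|u^\e(t)|_H^p+\sup_{t\le T}\E\,|v^\e(t)|_H^p\le c .
\end{equation}
\end{Lemma}

\begin{proof}
Given a path $v$ which is locally bounded in $E$, the slow equation has a
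unique solution, by \eqref{FG} and Picard iteration. It depends on $v$ in a
progressively measurable way. After the time change $t\mapsto\e t$, the system
is therefore an equation of the form \eqref{fast}, and Lemmas \ref{apriori} and
\ref{girsanov} apply. The Markov property follows from uniqueness in law.

The cut-off has no effect until $|u^\e|_H$ reaches $N$, and the proof of Lemma
\ref{girsanov} determines the law up to that time. Letting $N\to\infty$ we
obtain the solution of the original system.

Under \eqref{global}, estimate \eqref{linear} gives, with $c$ independent of
$N$,
\[
|u^\e(t)|_H\le c+c\int_0^t\Big(\Xi(s/\e)+\sup_{r\le s}|u^\e(r)|_H\Big)ds,
\qquad t\le T .
\]
Gronwall's lemma and \eqref{linear} yield \eqref{globalmom} uniformly in $N$,
so there is no explosion. Finally, \eqref{linear} for the frozen equation shows
that $\mu^{x'}V\le c\,(1+|x'|_H)$ for all $x'\in H$. Hence the original
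$\bar F$ has linear growth.
\end{proof}

The error made by freezing the slow component during one unit of fast time is
measured by
\[
\omega(t):=\sup_{s\in[t,t+\e]}|u^\e(s)-u^\e(t)|_H .
\]

\begin{Lemma}\label{osc}
Let $p\ge2$, $n\ge1$ and $t_k=t_0+k\e$, with $t_0\ge0$ and $t_{n-1}\le T$. Then
\[
\sum_{k<n}\|\omega(t_k)\|_{L^p}\le c\,(1+\log n).
\]
If $x\in W^{\alpha,2}(0,L)$ for some $\alpha>0$, the sum is bounded by $c$.
\end{Lemma}

\begin{proof}
Write $u^\e(t)=e^{tA}x+u_1(t)$. By de Simon's theorem, \eqref{FG} and
\eqref{vmom}, we have $\E\int_0^{T+1}|u_1'|_H^p\,dt\le c$. So the contribution
of $u_1$ to the sum is at most $\int_0^{T+1}\|u_1'(t)\|_{L^p}dt\le c$.

By \eqref{Aest}, the oscillation of $e^{tA}x$ on $[t_k,t_{k+1}]$ is at most
$c/(k+1)$. If $x\in W^{\alpha,2}(0,L)$, where we may assume $\alpha<1/2$, then
$|Ae^{tA}x|_H\le c\,t^{\alpha/2-1}$, which is integrable.
\end{proof}

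The next lemma takes the place of It\^o's formula.

\begin{Lemma}\label{onestep}
Let $J(x,\upsilon)$ be a Hilbert-valued Borel function of $x\in H$ and of a
path $\upsilon$ on $[0,1]$, with
$|J(x,\upsilon)|\le\sup_sV(\upsilon(s))^q$. Put
$\hat J(x,y)=\E\,J(x,v^{x,y})$. Then, for $p\ge2$ and $t\le T$,
\begin{equation}\label{step}
\big\|\E\big[J(u^\e(t),v^\e(t+\e\,\cdot))\,|\,\F_t\big]
-\hat J(z^\e(t))\big\|_{L^p}\le c\,\|\omega(t)\|_{L^{2p}} .
\end{equation}
Moreover, for every admissible $K$ and $r\ge0$,
\begin{equation}\label{stepPsi}
\big\|\E\big[\Psi_r(z^\e(t+\e))\,|\,\F_t\big]
-\Psi_{r+1}(z^\e(t))\big\|_{L^p}
\le c\,e^{-\delta r}\,\|\omega(t)\|_{L^{2p}} .
\end{equation}
\end{Lemma}

\begin{proof}
Given $\F_t$, the process $v^\e(t+\e\,\cdot)$ solves \eqref{fast} with initial
datum $v^\e(t)$ and input $X(s)=u^\e(t+\e s)$. We compare its law on $[0,1]$
with the law for the constant input $u^\e(t)$. Let
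$Y=\sup_{[t,t+\e]}V(v^\e)$. By \eqref{entropy} and \eqref{FG}, the relative
entropy is at most $c\,\E[Y^{2m}\omega(t)^2|\F_t]$. By \eqref{pinsker} and
\eqref{moments}, the difference in \eqref{step} is bounded by
\[
c\,V(v^\e(t))^q\ \E\big[Y^{2m}\omega(t)^2\,|\,\F_t\big]^{1/2}.
\]
H\"older's inequality and \eqref{vmom} give \eqref{step}.

For \eqref{stepPsi}, first replace $u^\e(t+\e)$ by $u^\e(t)$, at a cost
controlled by \eqref{Psi}. Then apply \eqref{step} to a multiple of
$J(x,\upsilon)=e^{\delta r}\Psi_r(x,\upsilon(1))$.
\end{proof}

\section{The averaging result}\label{sec5}

From now on $\bar u$ exists on $[0,T]$, and we choose
\[
N:=\sup_{t\le T}|\bar u(t)|_H+\sqrt L+1 .
\]
Then $\bar u$ also solves the cut-off averaged equation. If $|u^\e|_H$ reaches
$N$ in $[0,T]$, then $\Delta_\e\ge1$. Therefore \emph{$\Delta_\e\wedge1$ has
the same law for the original system and for the cut-off one}.

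For the cut-off system,
\begin{equation}\label{error}
u^\e(t)-\bar u(t)=\int_0^te^{(t-s)A}
\big[\bar F(u^\e(s))-\bar F(\bar u(s))\big]ds+\int_0^te^{(t-s)A}dR^\e(s),
\end{equation}
where
\[
R^\e(t):=\int_0^t\big[F(u^\e(s),v^\e(s))-\bar F(u^\e(s))\big]ds .
\]
The key lemma estimates this remainder.

\begin{Lemma}\label{key}
Let $p\ge2$, and let $t_k$ and $n$ be as in Lemma \ref{osc}. For every
admissible $K$,
\begin{equation}\label{sums}
\Big\|\sum_{k<n}\big[K(z^\e(t_k))-\bar K(u^\e(t_k))\big]\Big\|_{L^p}
\le c\,\sqrt n .
\end{equation}
Moreover,
\begin{equation}\label{Rinc}
\|R^\e(t)-R^\e(s)\|_{L^p}\le c\,\sqrt{\e\,(t-s)},\qquad 0\le s\le t\le T .
\end{equation}
\end{Lemma}

\begin{proof}
The function $\Theta=\sum_{j\ge0}\Psi_j$ solves the counterpart of
\eqref{discrete}. Set
\[
Y_k:=\Theta(z^\e(t_{k+1}))-\Theta(z^\e(t_k))+\Psi_0(z^\e(t_k)).
\]
By \eqref{Psi} and \eqref{vmom}, $\Theta(z^\e(t_k))$ and $Y_k$ are bounded in
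$L^p$. The sum in \eqref{sums} equals
$\sum_{k<n}Y_k-\Theta(z^\e(t_n))+\Theta(z^\e(t_0))$. Furthermore,
\[
\E[Y_k|\F_{t_k}]=\sum_{j\ge0}\Big(
\E\big[\Psi_j(z^\e(t_{k+1}))|\F_{t_k}\big]-\Psi_{j+1}(z^\e(t_k))\Big).
\]
By \eqref{stepPsi} and Lemma \ref{osc},
\[
\sum_{k<n}\|\E[Y_k|\F_{t_k}]\|_{L^p}\le c\,(1+\log n)\le c\sqrt n .
\]
Burkholder's inequality in Hilbert spaces bounds the $L^p$ norm of the
martingale $\sum_{k<n}(Y_k-\E[Y_k|\F_{t_k}])$ by $c\sqrt n$. This proves
\eqref{sums}.

Now take $K=F$ and $n=\lfloor(t-s)/\e\rfloor$. We have
\[
R^\e(s+n\e)-R^\e(s)=\e\int_0^1\sum_{k<n}
\Psi_0\big(z^\e(s+\sigma\e+k\e)\big)\,d\sigma ,
\]
whose norm is at most $c\,\e\sqrt n$ by \eqref{sums}. The remaining interval
has length at most $\e\wedge(t-s)\le\sqrt{\e(t-s)}$, and the integrand is
bounded in $L^p$.
\end{proof}

Let $\mathcal X$ be the closure, in the $1/3$-H\"older norm, of the $C^1$ paths
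$\rho:[0,T]\to H$ with $\rho(0)=0$. It contains every $2/5$-H\"older path
starting at $0$. By \eqref{Rinc} and Kolmogorov's criterion,
\begin{equation}\label{Rhol}
\E\,|R^\e|_{C^{2/5}([0,T];H)}^p\le c\,\e^{p/2},\qquad p\ge1 .
\end{equation}
For an absolutely continuous $\rho$ with $\rho(0)=0$, integration by parts shows
that $\int_0^te^{(t-s)A}d\rho(s)$ equals
\begin{equation}\label{Gamma}
\Gamma\rho(t):=e^{tA}\rho(t)+\int_0^tAe^{(t-s)A}[\rho(s)-\rho(t)]\,ds .
\end{equation}
Since $1/3>1/4$, it follows from \eqref{Aest} that $\Gamma$ is a bounded
operator from $\mathcal X$ to $\mathcal C:=C([0,T]\times[0,L])$.

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
Consider the cut-off system. As $\bar F$ is Lipschitz, \eqref{error} and
Gronwall's lemma give
$\sup_{t\le T}|u^\e(t)-\bar u(t)|_H\le c\,|\Gamma R^\e|_{\mathcal C}$. We insert
this in \eqref{error} and use the second estimate in \eqref{Aest}. The result
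is $\Delta_\e\le c\,|\Gamma R^\e|_{\mathcal C}$. By \eqref{Rhol},
\begin{equation}\label{cutrate}
\E\,\Delta_\e^p\le c\,\e^{p/2}\qquad\text{for the cut-off system, for all }p\ge1 .
\end{equation}
This proves part 1.

Now consider the original system, under \eqref{global}. It is global by Lemma
\ref{wellposed}. By \eqref{Aest},
\[
\Delta_\e^2\le c\int_0^T|F(u^\e,v^\e)-\bar F(\bar u)|_H^2\,ds ,
\]
so \eqref{globalmom} shows that $\Delta_\e$ is bounded in every $L^p$. Hence,
using part 1 with the exponents $p$ and $2p$,
\[
\E\,\Delta_\e^p\le\E\,(\Delta_\e\wedge1)^p
+(\E\,\Delta_\e^{2p})^{1/2}\,\Pro(\Delta_\e\ge1)^{1/2}\le c\,\e^{p/2}.
\qedhere
\]
\end{proof}

\begin{Remark}\label{sharp}
The theorem is false for $\kappa=\la$. Take $A=B$, $f=b$ and $g=\la b$, and let
$Be_1=-\la e_1$. Then $\ip{v^\e-y}{e_1}$ is $\e^{-1/2}$ times a Brownian
motion. So, for $t>0$, $\ip{u^\e(t)}{e_1}$ is Gaussian with variance
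proportional to $1/\e$, and $u^\e$ has no limit.
\end{Remark}

\begin{Remark}
Because the convergence is uniform in $\xi$, the hypotheses can be localized in
$a$. Suppose that they hold only for $|a|,|a'|\le a_0$, and truncate the
variable $a$ at $\pm a_0$. If the resulting averaged motion satisfies
$|\bar u|\le a_0-1$ on $[0,T]\times[0,L]$, the truncation does not change the
law of $\Delta_\e\wedge1$, and part 1 remains true. This covers slow reaction
terms such as $a-a^3+b$.
\end{Remark}

\section{The fluctuations around the averaged motion}\label{sec6}

In this section $\Psi_r$ is associated with $K=F$. For $|x|_H\le N$ we define a
symmetric non-negative operator $\Sigma(x)$ by
\begin{equation}\label{Sigma}
\begin{split}
\ip{\Sigma(x)h}{h}&:=2\int_0^\infty
\mu^x\big(\ip{\Psi_0(x,\cdot)}{h}\ip{\Psi_r(x,\cdot)}{h}\big)\,dr\\
&\phantom{:}=2\int_0^\infty\mu^x\big(\ip{\Psi_{r/2}(x,\cdot)}{h}^2\big)\,dr .
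\end{split}
\end{equation}
The equality comes from Lemma \ref{gibbs}. By \eqref{Psi}, the trace of
$\Sigma(x)$ is bounded. Let $M$ be the continuous centered Gaussian process in
$H$, with independent increments, such that $M(t)$ has covariance
$\int_0^t\Sigma(\bar u(s))\,ds$.

\begin{Lemma}\label{fclt}
For every orthogonal projection $\Pi$ of finite rank, $\Pi R^\e/\sqrt\e$
converges in law to $\Pi M$ in $\mathcal X$. Moreover $\Gamma R^\e/\sqrt\e$
converges in law to $\Gamma M=\int_0^\cdot e^{(\cdot-s)A}dM(s)$ in
$\mathcal C$.
\end{Lemma}

\begin{proof}
Let $\Phi=\int_0^\infty\Psi_r\,dr$ and
\[
J(x,\upsilon):=\Phi(x,\upsilon(1))-\Phi(x,\upsilon(0))
+\int_0^1\Psi_0(x,\upsilon(s))\,ds .
\]
Then $\hat J=0$. By \eqref{Psi}, both $|J|_H$ and the Lipschitz constant of $J$
in $x$ are at most $c\sup_sV(\upsilon(s))^{2m}$. It follows from
\eqref{pinsker} and \eqref{entropy} that
$K_h(x,y):=\E\ip{J(x,v^{x,y})}{h}^2$ is admissible for each $h\in H$.

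Let $v$ be the stationary frozen process. The values of $J$ on its successive
unit intervals are stationary martingale differences. The sum of the first $n$
differs from $\int_0^n\Psi_0(x,v(s))\,ds$ by a term bounded in $L^2$. Hence
\[
\bar K_h(x)=\lim_{n\to\infty}\frac1n\,
\E\Big(\int_0^n\ip{\Psi_0(x,v(s))}{h}\,ds\Big)^2=\ip{\Sigma(x)h}{h}.
\]

Now put $t_k=k\e$, $J_k=J(u^\e(t_k),v^\e(t_k+\e\,\cdot))$ and
$d_k=J_k-\E[J_k|\F_{t_k}]$. Fix $t\le T$ and let $n=\lfloor t/\e\rfloor$. In
$\sum_{k<n}J_k$ the terms containing $\Phi$ telescope, up to changes in the
slow argument, which are controlled by \eqref{Psi}. By \eqref{step} we have
$\|\E[J_k|\F_{t_k}]\|_{L^2}\le c\,\|\omega(t_k)\|_{L^4}$. Thus, by Lemma
\ref{osc},
\[
\Big\|\frac{R^\e(t)}{\sqrt\e}-\sqrt\e\sum_{k<n}d_k\Big\|_{L^2}
\le c\,\sqrt\e\,\Big(1+\sum_{k<n}\|\omega(t_k)\|_{L^4}\Big)\to0 .
\]
Next we apply, in this order, \eqref{step} to $\ip{J}{h}^2$, then \eqref{sums}
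to $K_h$, and then \eqref{cutrate}. With errors $o(1)$ in $L^1$, we obtain
\[
\begin{split}
\e\sum_{k<n}\E\big[\ip{d_k}{h}^2|\F_{t_k}\big]
&=\e\sum_{k<n}K_h(z^\e(t_k))+o(1)=\e\sum_{k<n}\bar K_h(u^\e(t_k))+o(1)\\
&=\int_0^t\ip{\Sigma(\bar u(s))h}{h}\,ds+o(1).
\end{split}
\]
The $d_k$ are bounded in $L^4$, so the Lindeberg condition holds. For
martingale differences in $\R^n$, this condition and the convergence in
probability of the conditional covariances to a continuous deterministic limit
imply convergence to the corresponding Gaussian martingale
\cite[Theorem VIII.3.33]{JS}. So the finite-dimensional distributions of
$\Pi R^\e/\sqrt\e$ converge to those of $\Pi M$. Tightness in $\mathcal X$
follows from \eqref{Rhol}.

Finally, let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$. By
\eqref{Aest},
\[
\|A^je^{sA}(I-\Pi_n)\|_{\mathcal L(H,C[0,L])}\le
c\,s^{-j-1/4}\,\|e^{sA/2}(I-\Pi_n)\|_{\mathcal L(H)} .
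\]
The last factor is bounded. Since $e^{sA}$ is compact, it tends to zero
uniformly for $s$ away from $0$. By \eqref{Gamma},
$\Gamma(I-\Pi_n)\to0$ in $\mathcal L(\mathcal X,\mathcal C)$. Together with
\eqref{Rhol}, this reduces the second assertion to the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Suppose that $f(\xi,\bar u(t,\xi),\cdot)$ is a.e.\ constant for a.e.\
$(t,\xi)$. By Lemma \ref{gibbs}, the constant is $\bar F(\bar u(t))(\xi)$. By
\eqref{density}, almost surely $F(\bar u(t),v^\e(t))=\bar F(\bar u(t))$ for
a.e.\ $t$. So $\bar u$ solves the slow equation driven by $v^\e$, and
$u^\e=\bar u$ by uniqueness.

For the converse, suppose that $\Sigma(x')=0$ for some $|x'|_H\le N$. The
semigroup $P^{x'}_r$ is strongly continuous in $L^2(\mu^{x'})$, because the
paths are continuous. So \eqref{Sigma} forces $F(x',y')=\bar F(x')$ for
$\mu^{x'}$-a.e.\ $y'$, and hence for $\gamma$-a.e.\ $y'$. Under $\gamma$, the
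variable $y'(\xi)$ is a non-degenerate Gaussian for a.e.\ $\xi$. By Fubini's
theorem, $f(\xi,x'(\xi),\cdot)$ is a.e.\ constant for a.e.\ $\xi$.

Therefore, outside the first case, $\int_0^T\Sigma(\bar u(t))\,dt\ne0$. By
density there is $h\in D(A^\star)$ such that $\ip{M(T)}{h}$ is non-degenerate.
The weak form of \eqref{error} reads
\[
\begin{split}
\ip{R^\e(T)}{h}={}&\ip{u^\e(T)-\bar u(T)}{h}\\
&-\int_0^T\big[\ip{u^\e-\bar u}{A^\star h}
+\ip{\bar F(u^\e)-\bar F(\bar u)}{h}\big]ds ,
\end{split}
\]
so that $|\ip{R^\e(T)}{h}|\le c\,\Delta_\e$. By Lemma \ref{fclt},
\[
\liminf_{\e\to0}\ \e^{-1/2}\,\E\,(\Delta_\e\wedge1)\ge
\E\,\big(c^{-1}|\ip{M(T)}{h}|\wedge1\big)>0 .\qedhere
\]
\end{proof}

The last two results concern the original system. By \eqref{cutrate}, the
cut-off acts in $[0,T]$ only on an event of probability $O(\e^p)$, for every
$p$. It is therefore enough to prove them for the cut-off system, and the value
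assigned to $u^\e$ after explosion is irrelevant.

\begin{Theorem}\label{clt}
In the setting of Theorem \ref{main}, assume that $f$ and $g$ are
differentiable in $a$. Then $(u^\e-\bar u)/\sqrt\e$ converges in law in
$C([0,T]\times[0,L])$ to the mild solution of
\[
d\zeta=[A\zeta+D\bar F(\bar u(t))\zeta]\,dt+dM,\qquad\zeta(0)=0 .
\]
\end{Theorem}

\begin{proof}
Put $\mathcal D_\e(s,h)=\e^{-1/2}[\bar F(\bar u(s)+\sqrt\e\,h)-\bar F(\bar u(s))]$
and $\mathcal D_0(s,h)=D\bar F(\bar u(s))h$. These maps are Lipschitz in $h$,
uniformly in $\e$ and $s$, and $\mathcal D_\e\to\mathcal D_0$ pointwise by
Lemma \ref{diff}. For $\phi\in\mathcal C$, let $S_\e\phi$ be the solution of
\[
\zeta(t)=\phi(t)+\int_0^te^{(t-s)A}\mathcal D_\e(s,\zeta(s))\,ds .
\]
By \eqref{Aest} and Gronwall's lemma, the maps $S_\e$ are uniformly Lipschitz
on $\mathcal C$. Moreover, with $\zeta_0=S_0\phi$,
\[
|S_\e\phi-S_0\phi|_{\mathcal C}^2\le
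c\int_0^T|\mathcal D_\e(s,\zeta_0(s))-\mathcal D_0(s,\zeta_0(s))|_H^2\,ds\to0 .
\]
So $S_\e\to S_0$ uniformly on compact sets. By \eqref{error} we have
$(u^\e-\bar u)/\sqrt\e=S_\e(\Gamma R^\e/\sqrt\e)$, and Lemma \ref{fclt}
completes the proof.
\end{proof}

\begin{Theorem}\label{weak}
In the setting of Theorem \ref{main}, assume \eqref{C11}, and let
$x\in W^{\alpha,2}(0,L)$ for some $\alpha>0$. If $\varphi:H\to\R$ is bounded
and has a Lipschitz derivative, then
\[
\sup_{t\le T}\,|\E\,\varphi(u^\e(t))-\varphi(\bar u(t))|\le c\,\e .
\]
\end{Theorem}

\begin{proof}
Let $\sigma\in[0,1)$ and $t_k=(\sigma+k)\e$. Telescoping from
$\E\Psi_0(z^\e(t_n))$ to $\E\Psi_n(z^\e(t_0))$ and using \eqref{stepPsi}, we
get
\[
|\E\Psi_0(z^\e(t_n))|_H\le c\,e^{-\delta n}
+c\sum_{k<n}e^{-\delta(n-k)}\|\omega(t_k)\|_{L^4}.
\]
By Lemma \ref{osc}, the sum of these quantities over $t_n\le T$ is bounded.
Integration in $\sigma$ gives
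$\int_0^T|\E\Psi_0(z^\e(t))|_H\,dt\le c\,\e$.

Next,
\[
|\bar F(u^\e)-\bar F(\bar u)-D\bar F(\bar u)(u^\e-\bar u)|_H\le c\,\Delta_\e^2 .
\]
This follows from Lemma \ref{diff} if $\Delta_\e\le1$, and from the Lipschitz
continuity of $\bar F$ otherwise. Taking expectations in \eqref{error} and
using \eqref{cutrate}, we obtain
\[
|\E u^\e(t)-\bar u(t)|_H\le c\,\e+c\int_0^t|\E u^\e(s)-\bar u(s)|_H\,ds .
\]
Hence $|\E u^\e(t)-\bar u(t)|_H\le c\,\e$. It remains to expand $\varphi$ to
first order at $\bar u(t)$, with a remainder bounded by $c\,\Delta_\e^2$.
\end{proof}

\section{The case of space dimension $d>1$}\label{sec7}

Now let $H=L^2(\mathcal O)$, where $\mathcal O\subset\R^d$ is bounded and $d$
is arbitrary. We assume that $A$ generates an analytic semigroup on $H$, and
that $B$ satisfies Hypothesis \ref{H1} with $\alpha_k\to\infty$. The noise $w$
is replaced by $Qw$.

\begin{Hypothesis}\label{H4}
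\begin{enumerate}
\item The Borel functions $f$ and $g$ are Lipschitz in $(a,b)$, uniformly in
$\xi$, and $f(\cdot,0,0),\,g(\cdot,0,0)\in H$. Hypothesis \ref{H3} holds. We
denote by $L_g$ the Lipschitz constant of $g$ in $b$.
\item The operator $Q$ is bounded, $Qe_k=\la_ke_k$, and
$\sum_k\la_k^2\,\alpha_k^{\sigma-1}<\infty$ for some $\sigma>0$.
\item We have $\la_k\ne0$ whenever $\alpha_k\le L_g$.
\end{enumerate}
\end{Hypothesis}

The last condition involves finitely many modes, and it is void under
\eqref{strict}. The system now has a unique solution on any given stochastic
basis.

\begin{Theorem}\label{highd}
Under these assumptions, the frozen fast equation has a unique invariant
measure, and \eqref{averaged} is globally well posed. For all $x,y\in H$, $T>0$
and $p\ge1$,
\[
\E\sup_{t\le T}|u^\e(t)-\bar u(t)|_H^p\le c\,\e^{p/2}.
\]
\end{Theorem}

\begin{proof}
We take $m=1$ and $E=H$, and use the same cut-off. Estimate \eqref{wB} holds in
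the norm of $H$. Multiplying \eqref{sign} by $|\rho|$ and integrating, we get
\[
\frac12\frac d{dt}|\rho|_H^2\le-(\la-\kappa)|\rho|_H^2+|\theta|_H|\rho|_H .
\]
So Lemma \ref{apriori} holds with $|w^B|_H$ in place of $|w^B|_\infty$. The
bounds in Lemmas \ref{wellposed} and \ref{osc} follow as before. We have to
find substitutes for \eqref{Psi} and \eqref{stepPsi}.

\medskip\noindent\emph{Step 1: mixing.}
We use a generalized coupling, in the manner of \cite{HMS,BKS}. Let $\Pi$ be
the projection onto the modes with $\alpha_k\le L_g$, and let $v=v^{x,y}$. Let
$\tilde v$ solve the frozen equation starting from $y'$, with the same noise
and the additional drift $L_g\Pi(v-\tilde v)$. Since
$B+L_g(I-\Pi)\le-\delta_0$ for some $\delta_0>0$,
\[
|v(t)-\tilde v(t)|_H\le e^{-\delta_0t}|y-y'|_H .
\]
Denote by $\nu$, $\tilde\nu$ and $\nu'$ the laws of $v(t)$, $\tilde v(t)$ and
$v^{x,y'}(t)$. As $Q$ is invertible on the range of $\Pi$, Girsanov's theorem
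gives $\Ent(\tilde\nu|\nu')\le c\,|y-y'|_H^2$, uniformly in $t$.

Choose $C_0$ such that $P^x_tV\le C_0(e^{-(\la-\kappa)t}V+1)$, and put
$S=V(y)+V(y')$. By \eqref{overlap} with $\nu_0=\tilde\nu$, there is $\eta>0$,
independent of $t$ and $x$, such that $\tilde\nu\wedge\nu'$ has mass at least
$\eta$ when $S\le8C_0$. Define $[\varphi]_V$ with these constants, and set
\[
[\varphi]_*:=\sup_{0<|y-y'|_H\le1}
\frac{|\varphi(y)-\varphi(y')|}{V(y)\,|y-y'|_H}.
\]
By subdividing segments,
$|\varphi(y)-\varphi(y')|\le[\varphi]_*(V(y)+V(y'))\,|y-y'|_H$ for all $y,y'$.
Now write
\begin{equation}\label{split}
P^x_t\varphi(y)-P^x_t\varphi(y')
=\E[\varphi(v(t))-\varphi(\tilde v(t))]+(\tilde\nu\varphi-\nu'\varphi).
\end{equation}
Applying \eqref{pinsker} to $\varphi-\varphi(0)$ in the last term, we find
\begin{equation}\label{LY1}
[P^x_t\varphi]_*\le c\,[\varphi]_V+c\,e^{-\delta_0t}[\varphi]_* ,\qquad t\ge0 .
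\end{equation}
For large $t$, both $\nu V+\nu'V$ and $\tilde\nu V+\nu'V$ are at most
$S/4+2C_0$. If $S\le8C_0$, we use \eqref{split} and apply Lemma \ref{harris} to
$\tilde\nu,\nu'$. If $S>8C_0$, we apply it directly to $\nu,\nu'$. This gives
\begin{equation}\label{LY2}
[P^x_t\varphi]_V\le(1-\eta/3)[\varphi]_V+c\,e^{-\delta_0t}[\varphi]_* .
\end{equation}
Let $c$ be a constant which serves in both \eqref{LY1} and \eqref{LY2}. For $t$
large, $P^x_t$ contracts the seminorm
$[\varphi]_V+\frac{\eta}{6c}[\varphi]_*$ by the factor $1-\eta/6$. By
iteration, for Lipschitz $\varphi$,
\[
[P^x_t\varphi]_V+[P^x_t\varphi]_*\le c\,e^{-\delta t}[\varphi]_{\rm Lip}.
\]
As in Theorem \ref{ergodic}, now with the Wasserstein distance in place of
total variation, we obtain the unique invariant measure $\mu^x$. For $K=F$ we
also obtain
\begin{equation}\label{Psid}
\|\Psi_r(x,\cdot)\|_1+[\Psi_r(x,\cdot)]_*\le c\,e^{-\delta r}.
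\end{equation}

\medskip\noindent\emph{Step 2: dependence on the slow variable.}
Consider two solutions of the fast equation with the same noise and the same
initial datum, and with inputs $X$ and $X'$. By Gronwall's lemma they differ on
$[0,1]$ by at most $c\sup_{[0,1]}|X-X'|_H$. Hence
\[
\|(P^x_s-P^{x'}_s)\varphi\|_1\le c\,[\varphi]_*\,|x-x'|_H,\qquad s\le1 .
\]
By \eqref{telescope} and Step 1,
$\|(P^x_t-P^{x'}_t)\varphi\|_1\le c\,[\varphi]_{\rm Lip}|x-x'|_H$, uniformly in
$t$. So $\bar F$ is Lipschitz and, in view of \eqref{Psid},
\[
\|\Psi_r(x,\cdot)-\Psi_r(x',\cdot)\|_1
\le c\,\big(|x-x'|_H\wedge e^{-\delta r}\big)
\le c\,e^{-\delta r/4}\,|x-x'|_H^{3/4}.
\]

\medskip\noindent\emph{Step 3: conclusion.}
Compare $v^\e(t+\e\,\cdot)$ with the solution which starts from $v^\e(t)$, has
the frozen input $u^\e(t)$, and is driven by the same noise. On $[0,1]$ they
differ by at most $c\,\omega(t)$. By \eqref{Psid} and Step 2, estimate
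\eqref{stepPsi} holds for $K=F$ with the right side
$c\,e^{-\delta r/4}\|\omega(t)\|_{L^{2p}}^{3/4}$. This is enough, because Lemma
\ref{osc} and H\"older's inequality give
\[
\sum_{k<n}\|\omega(t_k)\|_{L^{2p}}^{3/4}
\le c\,n^{1/4}(1+\log n)^{3/4}\le c\sqrt n .
\]
The proof of Lemma \ref{key} therefore yields \eqref{Rinc}, and hence
\eqref{Rhol}. By the first estimate in \eqref{Aest}, $\Gamma$ is bounded from
$\mathcal X$ to $C([0,T];H)$. Condition \eqref{global} holds, and we finish as
in the proof of parts 1 and 2 of Theorem \ref{main}, with the norm of $H$ in
place of that of $L^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} A. Benveniste, M. M\'etivier, P. Priouret, \emph{Adaptive
Algorithms and Stochastic Approximations}, Springer, 1990.

\bibitem{Br} C.-E. Br\'ehier, Strong and weak orders in averaging for SPDEs,
\emph{Stochastic Process. Appl.} 122 (2012), 2553--2593.

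\bibitem{BKS} O. Butkovsky, A. Kulik, M. Scheutzow, Generalized couplings and
ergodic rates for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30
(2020), 1--39.

\bibitem{Cbook} S. Cerrai, \emph{Second Order PDE's in Finite and Infinite
Dimension}, Lecture Notes in Math. 1762, Springer, 2001.

\bibitem{C09} S. Cerrai, A Khasminskii type averaging principle for stochastic
reaction-diffusion equations, \emph{Ann. Appl. Probab.} 19 (2009), 899--948.

\bibitem{Cnd} S. Cerrai, Normal deviations from the averaged motion for some
reaction-diffusion equations with fast oscillating perturbation, \emph{J. Math.
Pures Appl.} 91 (2009), 614--647.

\bibitem{C11} S. Cerrai, Averaging principle for systems of reaction-diffusion
equations with polynomial nonlinearities perturbed by multiplicative noise,
\emph{SIAM J. Math. Anal.} 43 (2011), 2482--2518.

\bibitem{CF} S. Cerrai, M. Freidlin, Averaging principle for a class of
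stochastic reaction-diffusion equations, \emph{Probab. Theory Related Fields}
144 (2009), 137--177.

\bibitem{CZ} S. Cerrai, Y. Zhu, Averaging principle for slow-fast systems of
stochastic PDEs with rough coefficients, arXiv:2212.14552.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, Cambridge University Press, 1992.

\bibitem{DZ2} G. Da Prato, J. Zabczyk, \emph{Ergodicity for Infinite
Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{dF} F. de Feo, The order of convergence in the averaging principle for
slow-fast systems of stochastic evolution equations in Hilbert spaces,
arXiv:2203.17071.

\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali
singolari allo studio delle equazioni differenziali lineari astratte del primo
ordine, \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964), 205--223.

\bibitem{GSX} Y. Ge, X. Sun, Y. Xie, Optimal convergence rates in the averaging
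principle for slow-fast SPDEs driven by multiplicative noise, arXiv:2101.09076.

\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes,
\emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{GP} I. Gy\"ongy, \'E. Pardoux, On the regularization effect of
space-time white noise on quasi-linear parabolic partial differential
equations, \emph{Probab. Theory Related Fields} 97 (1993), 211--229.

\bibitem{HM} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic
theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random
Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and
a general form of Harris' theorem with applications to stochastic delay
equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic
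Processes}, 2nd ed., Springer, 2003.

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's
stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale
approach to some limit theorems, in \emph{Papers from the Duke Turbulence
Conference}, Duke University, 1977.

\bibitem{RSX} M. R\"ockner, X. Sun, L. Xie, Strong and weak convergence in the
averaging principle for SDEs with H\"older coefficients, arXiv:1907.09256.

\bibitem{RXY} M. R\"ockner, L. Xie, L. Yang, Asymptotic behavior of multiscale
stochastic partial differential equations, arXiv:2010.14897.

\bibitem{Ve} A. Yu. Veretennikov, On the averaging principle for systems of
stochastic differential equations, \emph{Math. USSR-Sb.} 69 (1991), 271--284.

\bibitem{WR} W. Wang, A. J. Roberts, Average and deviation for slow-fast
stochastic partial differential equations, \emph{J. Differential Equations} 253
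(2012), 1265--1286.

\end{thebibliography}

\end{document}
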